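# Embeddings of quantum groups from stability conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Li embedded quantum affine $\mathfrak{sl}_n$ in quantum affine $\mathfrak{sl}_{n+1}$, and later extended this to edge contractions of Cartan data. Let $\mathfrak g$ be any symmetrizable Kac–Moody algebra. We show that the Borcherds subalgebra attached to any saturated sublattice of the root lattice can be quantized inside $U_v(\mathfrak g)$. The embedding is a section of a subquotient, as Li conjectured for edge contractions. Conversely, up to the braid group action, the construction gives every triangular homomorphism from a quantum group of finite or affine type to $U_v(\mathfrak g)$.

## 1. Introduction

### Previous results

Li [Li1] constructed embeddings $U_v(\widehat{\mathfrak{sl}}_n)\to U_v(\widehat{\mathfrak{sl}}_{n+1})$ that send one Chevalley generator to $E_iE_{i+1}-v^{\pm1}E_{i+1}E_i$. The strongest generalization we know is [Li2], which treats the contraction of a simple edge in any Cartan datum. Li conjectured there that the embedding is a section of a subquotient, and proved this for the positive and negative halves. For faces of root systems, Tingley–Webster [TW] (finite and affine types) and McNamara–Tingley [MT] (finite and symmetric affine types) obtained related results on crystals and KLR algebras. These concern one half of the quantum group. Classically, hyperplanes in a root lattice give Borcherds subalgebras; see Feingold–Nicolai [FN].

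### Notation

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a symmetrizable Kac–Moody algebra over $\mathbb Q$. It has simple roots $\alpha_i$ $(i\in I)$, root lattice $Q\supset Q_+$, Weyl group $W$, and an integral invariant form with $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$. Put $\mathbb K=\mathbb Q(v)$ and $v_i=v^{(\alpha_i,\alpha_i)/2}$.

The quantum group $\mathbf U$ has generators $E_i,F_i,K_\mu$ $(\mu\in Q)$ and Cartan part $\mathbf U^0=\mathbb K[Q]$. We normalize it by
$$K_\mu E_iK_{-\mu}=v^{(\mu,\alpha_i)}E_i,\qquad [E_i,F_j]=\delta_{ij}\frac{K_{\alpha_i}-K_{-\alpha_i}}{v_i-v_i^{-1}}.$$

Let $\mathbf f$ be Lusztig's algebra, with generators $t_i$. Write $|x|$ for the weight of a homogeneous element, and $x\mapsto x^\pm$ for the isomorphisms $\mathbf f\to\mathbf U^\pm$ with $t_i^+=E_i$, $t_i^-=F_i$. Give $\mathbf f\otimes\mathbf f$ the product $(x\otimes y)(z\otimes u)=v^{(|y|,|z|)}xz\otimes yu$. Let $r:\mathbf f\to\mathbf f\otimes\mathbf f$ be the homomorphism with $r(t_i)=t_i\otimes1+1\otimes t_i$. We use the symmetric form determined by
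$$\langle1,1\rangle=1,\qquad\langle t_i,t_j\rangle=\frac{\delta_{ij}}{v_i-v_i^{-1}},\qquad\langle x,yz\rangle=\langle r(x),y\otimes z\rangle .$$

If $x$ is homogeneous and $r(x)$ has a nonzero component in $\mathbf f_\mu\otimes\mathbf f_\nu$, we call $\mu$ a *prefix* and $\nu$ a *suffix* of $x$.

**Definition.** Let $\theta:Q\to\mathbb R$ be additive. A homogeneous $x\in\mathbf f$ is *$\theta$-semistable* if $\theta(|x|)=0$ and $\theta(\mu)\le0$ for every prefix $\mu$. It is *$\theta$-stable* if moreover $|x|\neq0$ and $\theta(\mu)<0$ for every prefix $\mu\ne0,|x|$.

Let $S$ and $P$ be the spans of the semistable and of the stable elements. The kernel $L$ of $\theta$ can be any saturated sublattice of $Q$. Put
$$\mathfrak g_L=\mathfrak h\oplus\bigoplus_{0\neq\alpha\in L}\mathfrak g_\alpha,\qquad \mathfrak n_L=\mathfrak n\cap\mathfrak g_L .$$
The *simple roots* $(\beta_a)_{a\in J}$ of $\mathfrak g_L$ are the weights of $\mathfrak n_L/[\mathfrak n_L,\mathfrak n_L]$, listed with multiplicity. They may be imaginary, and $J$ may be infinite. Put $b_{ac}=(\beta_a,\beta_c)$. Put $v_a=v^{b_{aa}/2}$ if $b_{aa}>0$, and $v_a=v$ otherwise.

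Let $\mathbf f_J$ be the algebra with generators $e_a$ of weight $\beta_a$ and relations
$$
\begin{aligned}
&\sum_{s=0}^{N}(-1)^s{N\brack s}_{v_a}e_a^{N-s}e_ce_a^s=0&&(b_{aa}>0,\ c\ne a,\ N=1-2b_{ac}/b_{aa}),\\
&e_ae_c=e_ce_a&&(b_{ac}=0).
\end{aligned}\tag{1}
$$
The quantum Borcherds algebra $U_v(\mathfrak g_L)$ (cf. [Ka]) is generated by $\mathbf U^0$ and two families $e_a$, $f_a$. Each family satisfies (1), and
$$K_\mu e_aK_{-\mu}=v^{(\mu,\beta_a)}e_a,\quad K_\mu f_aK_{-\mu}=v^{-(\mu,\beta_a)}f_a,\quad[e_a,f_c]=\delta_{ac}\frac{K_{\beta_a}-K_{-\beta_a}}{v_a-v_a^{-1}}.$$

### New results

**Theorem A.** *For every $\mathfrak g$ and $\theta$, the space $P$ has an orthogonal basis $(x_a)_{a\in J}$ with $|x_a|=\beta_a$. The formulas*
$$K_\mu\mapsto K_\mu,\qquad e_a\mapsto x_a^+,\qquad f_a\mapsto\frac{(-1)^{\operatorname{ht}\beta_a-1}}{(v_a-v_a^{-1})\langle x_a,x_a\rangle}\,x_a^-$$
*define an injective homomorphism $\Phi_\theta:U_v(\mathfrak g_L)\to\mathbf U$ with image $\mathbf U^\theta=S^+\mathbf U^0S^-$. At $v=1$, the algebra $S$ specializes to the enveloping algebra $\mathcal U(\mathfrak n_L)\subset\mathcal U(\mathfrak n)$.*

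Let $\mathbf U_L=\bigoplus_{\nu\in L}\mathbf U_\nu$. It has two-sided ideals
$$\mathcal J_\pm=\sum_{\mu+\nu\in L,\ \pm\theta(\nu)>0}\mathbf U_\mu\mathbf U_\nu .$$

**Theorem B.** *We have $\mathbf U_L=\mathbf U^\theta\oplus\mathcal J_+=\mathbf U^\theta\oplus\mathcal J_-$. Thus $\Phi_\theta$ is a section of surjections $\mathbf U_L\to U_v(\mathfrak g_L)$.*

Section 4 recovers Li's embeddings and proves the split subquotient property for them. It also gives examples that edge contraction cannot reach, such as $U_v(A_1^{++})\subset U_v(E_{10})$.

For the converse, let $\mathbf U'$ be another Drinfeld–Jimbo quantum group, with simple roots $\alpha'_a$. Call a $\mathbb K$-algebra homomorphism $\Phi:\mathbf U'\to\mathbf U$ *triangular with weights* $\gamma_a\in Q_+\setminus\{0\}$ if
$$K_{\alpha'_a}\mapsto K_{\gamma_a},\qquad E_a\mapsto x_a^+,\qquad F_a\mapsto y_a^-,\qquad x_a,y_a\in\mathbf f_{\gamma_a}.$$
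The relations force $x_a,y_a\neq0$ and $(\gamma_a,\gamma_c)=(\alpha'_a,\alpha'_c)$.

Call $\Phi$ *stable* if $y_a\in\mathbb Kx_a$ for all $a$ and all the $x_a$ are stable for a single $\theta$. Real roots have multiplicity one. So a stable $\Phi$ is the restriction of $\Phi_\theta$ to a subdiagram, up to rescalings $(E_a,F_a)\mapsto(cE_a,c^{-1}F_a)$. Affine types are understood to be indecomposable.

**Theorem C.** *Let $\mathbf U'$ be of finite or affine type, and let $\mathfrak g$ be arbitrary.*

1. *Every triangular homomorphism $\mathbf U'\to\mathbf U$ is a stable one followed by a braid group automorphism. It is itself stable if $\mathbf U'$ and $\mathbf U$ are both of finite type or both affine.*
2. *Let $\gamma_a\in Q_+$ satisfy $(\gamma_a,\gamma_c)=(\alpha'_a,\alpha'_c)$, and put $L=Q\cap\sum\mathbb Q\gamma_a$. A triangular homomorphism with these weights exists if and only if every $\gamma_a$ is a simple root of $\mathfrak g_L$.*

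For example, the long-root subalgebra $\mathfrak{sl}_3\subset G_2$ has no triangular quantization. Neither has the self-embedding $t\mapsto t^k$ $(k\ge2)$ of an untwisted affine algebra. In both cases $L=Q$. We make no claim about non-triangular homomorphisms.

**Corollary D.** *Let $m,n\ge2$. Up to rescalings and diagram automorphisms of the source, there are exactly $\binom mn2^{m-n}$ triangular homomorphisms $U_v(\widehat{\mathfrak{sl}}_n)\to U_v(\widehat{\mathfrak{sl}}_m)$ if $n\le m$, and none if $n>m$. They are the composites of Li's embeddings.*

The method combines several existing ideas. Our semistability is the decategorified form of semicuspidality in [TW]. Slope subquotients of Nichols algebras appear in [AAH], and doubles of slope subalgebras of quantum loop algebras appear in [N]. We also use Harder–Narasimhan polygons as in Reineke [R], and the positivity argument of Sevenhant–Van den Bergh [SV].

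## 2. Standard facts

We write $\operatorname{ch}$ for $Q$-graded dimension and compare characters coefficientwise.

**Positivity.** Order $\mathbb K$ by the sign at $v\to+\infty$. The form $\langle\,,\rangle$ is positive definite. Indeed, on each weight space it is a power of $v$ times Lusztig's form, which has an almost orthonormal basis [Lu, 14.2.3].

**Specialization.** Let $A=\mathbb Q[v]_{(v-1)}$, and let $\mathbf f_A$ be the $A$-subalgebra generated by the $t_i$. The algebra $\mathbf f$ is presented by the quantum Serre relations, and $\mathbf f_A/(v-1)\mathbf f_A=\mathcal U(\mathfrak n)$ [Lu, §33.1]. The map $r$ specializes to the usual coproduct. For a graded subspace $V\subset\mathbf f$, let $\overline V$ be the image of $V\cap\mathbf f_A$ in $\mathcal U(\mathfrak n)$. Since $A$ is a discrete valuation ring, $\operatorname{ch}\overline V=\operatorname{ch}V$.

**Triangular decomposition.** The map $x\otimes K\otimes y\mapsto x^+Ky^-$ is a linear isomorphism $\mathbf f\otimes\mathbf U^0\otimes\mathbf f\to\mathbf U$ [Lu, §3.2]. Filter $\mathbf U$ by $\deg E_i=\deg F_i=1$ and $\deg K_\mu=0$. The algebra $\operatorname{gr}\mathbf U$ has the same decomposition, and in it the $E_i$ commute with the $F_j$.

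**The double relation.** Write $r(x)=\sum x'\otimes x''$ with homogeneous factors. Then
$$\sum(-1)^{\operatorname{ht}|x''|}\langle x'',y'\rangle\,x'^{+}K_{|x''|}\,y''^{-}=\sum(-1)^{\operatorname{ht}|x'|}\langle x',y''\rangle\,y'^{-}K_{-|x'|}\,x''^{+}.\tag{2}$$
This is the Drinfeld double relation $\sum a_{(1)}b_{(1)}\phi(a_{(2)},b_{(2)})=\sum\phi(a_{(1)},b_{(1)})b_{(2)}a_{(2)}$ (see [J, §3.2]), written out for
$$\Delta(x^+)=\sum x'^+K_{|x''|}\otimes x''^+,\qquad\Delta(y^-)=\sum y''^-\otimes y'^-K_{-|y''|},$$
$$\phi(x^+K_\mu,y^-K_\nu)=(-1)^{\operatorname{ht}|x|}v^{-(\mu,\nu)}\langle x,y\rangle.$$

**Borcherds' theorem.** The algebra $\mathfrak g_L$ is preserved by the Chevalley involution, and the contravariant form is positive definite on its root spaces [K, Theorem 11.7]. By [B, §§2–3] it is a generalized Kac–Moody algebra. We use two consequences.

- We have $b_{ac}\le0$ for $a\ne c$, and $2b_{ac}/b_{aa}\in\mathbb Z$ when $b_{aa}>0$.
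- The algebra $\mathcal U(\mathfrak n_L)\otimes\mathbb R$ is presented by generators of weights $\beta_a$ and the relations (1) at $v=1$.

The dimension of a weight space defined by relations over $A$ can only increase at $v=1$. Hence
$$\operatorname{ch}\mathbf f_J\le\operatorname{ch}\mathcal U(\mathfrak n_L).\tag{3}$$

## 3. Proof of Theorem A

Let $B_\le$ be the span of the homogeneous elements all of whose prefixes have $\theta\le0$. Let $B_\ge$ be the span of those all of whose suffixes have $\theta\ge0$. In each of these spaces, the part with weights in $L$ is $S$. For $x\in S$, let $r^0(x)$ be the sum of the components of $r(x)$ with weights in $L\times L$. Let $\mathfrak m\subset S$ be the augmentation ideal.

**Lemma 1.**

(a) *$B_\le$, $B_\ge$ and $S$ are subalgebras.*

(b) *$r(B_\le)\subset B_\le\otimes\mathbf f$, and the components with first weight in $L$ lie in $B_\le\otimes B_\le$. Likewise $r(B_\ge)\subset\mathbf f\otimes B_\ge$, and the components with second weight in $L$ lie in $B_\ge\otimes B_\ge$.*

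(c) *$r^0:S\to S\otimes S$ is a homomorphism whose space of primitive elements is $P$. There is an orthogonal decomposition $\mathfrak m=P\oplus\mathfrak m^2$.*

*Proof.* (a) A prefix of $xy$ is a prefix of $x$ plus a prefix of $y$. The same holds for suffixes.

(b) Write the $(\mu,\nu)$-component of $r(x)$ as $\sum x'\otimes x''$ with the least possible number of terms. By coassociativity, every prefix of an $x'$ is a prefix of $x$. Also, if $\lambda$ is a prefix of an $x''$, then $\mu+\lambda$ is a prefix of $x$. This proves the first assertion, and the second is symmetric.

(c) By (b), $r^0(S)\subset S\otimes S$. A sum of two weights with $\theta\le0$ lies in $L$ only if both do, so $r^0$ is multiplicative. Its primitive elements are $P$ by definition. For $x,y,z\in S$ we have $\langle x,yz\rangle=\langle r^0(x),y\otimes z\rangle$. The form is positive definite on $S$, so $P$ is the orthogonal complement of $\mathfrak m^2$ in $\mathfrak m$. ∎

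**Proposition 2.**

(a) *$\overline S=\mathcal U(\mathfrak n_L)$.*

(b) *There are graded subspaces $N_<,N_>\subset\mathbf f$ containing $1$, whose nonzero weights have $\theta<0$ and $\theta>0$ respectively, such that multiplication gives bijections*
$$N_<\otimes B_\ge\to\mathbf f,\qquad N_>\otimes B_\le\to\mathbf f .$$

*Proof.* The *slope* of a nonzero $\nu\in Q_+$ is $\theta(\nu)/\operatorname{ht}\nu$. For $t\in\mathbb R$, let $S^{(t)}$ be the semistable algebra for $\theta-t\operatorname{ht}$. Let $\mathfrak n^{(t)}$ be the sum of the positive root spaces of slope $t$. Define subalgebras $\mathfrak n_\le,\mathfrak n_<,\mathfrak n_\ge,\mathfrak n_>$ of $\mathfrak n$ by the sign of $\theta$.

*Upper bounds.* Symmetrization identifies the coalgebra $\mathcal U(\mathfrak n)$ with the polynomial coalgebra on a basis of root vectors. Let $x\in\mathbf f_A$ be homogeneous, and suppose a variable of weight $\gamma$ occurs in its specialization. The corresponding partial derivative is nonzero, so $\gamma$ is both a prefix and a suffix of $x$. Therefore
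$$\overline{S^{(t)}}\subset\mathcal U(\mathfrak n^{(t)}),\qquad\overline{B_\le}\subset\mathcal U(\mathfrak n_\le),\qquad\overline{B_\ge}\subset\mathcal U(\mathfrak n_\ge).\tag{4}$$

*Spanning.* If $\nu$ has slope $t$, then
$$\mathbf f_\nu=S^{(t)}_\nu\oplus\sum_{\theta(\mu)>t\operatorname{ht}\mu}\mathbf f_\mu\mathbf f_{\nu-\mu},\tag{5}$$
because the first summand is the orthogonal complement of the second.

Fix a nonzero $\nu\in Q_+$. A sequence $(\nu_1,\dots,\nu_k)$ of nonzero elements of $Q_+$ with sum $\nu$ determines a polygonal path through the images of its partial sums under $(\operatorname{ht},\theta)$. Call the sequence *concave* if its slopes strictly decrease. We claim that for every concave sequence, $\mathbf f_{\nu_1}\cdots\mathbf f_{\nu_k}$ lies in the span of the products $S^{(u_1)}\cdots S^{(u_l)}$ with $u_1>\dots>u_l$.

There are finitely many sequences, so we may use descending induction on the integral of the path. Apply (5) to each factor. Choosing the first summand in every factor gives a product of the required form. Choosing the second summand in some factor replaces one edge by two edges, whose common vertex lies strictly above the old edge. Group consecutive factors along the edges of the least concave majorant of the new path. This gives a concave sequence with larger integral, and the claim follows.

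The case $k=1$, together with (4) and the PBW theorem, gives
$$\operatorname{ch}\mathbf f\le\prod_t\operatorname{ch}S^{(t)}\le\prod_t\operatorname{ch}\mathcal U(\mathfrak n^{(t)})=\operatorname{ch}\mathbf f .$$
All factors have constant term $1$ and nonnegative coefficients. Hence $\overline{S^{(t)}}=\mathcal U(\mathfrak n^{(t)})$ for every $t$. Taking $t=0$ proves (a).

The algebra $B_\ge$ contains $S^{(t)}$ for all $t\ge0$, so (4) gives $\overline{B_\ge}=\mathcal U(\mathfrak n_\ge)$. Similarly $\overline{B_\le}=\mathcal U(\mathfrak n_\le)$. Let $N_<$ and $N_>$ be spanned by homogeneous lifts of homogeneous bases of $\mathcal U(\mathfrak n_<)$ and $\mathcal U(\mathfrak n_>)$. By PBW, the maps in (b) are bijective at $v=1$ in each weight. They are therefore bijective over $\mathbb K$. ∎

**Proposition 3.** *$P$ has an orthogonal basis $(x_a)_{a\in J}$ with $|x_a|=\beta_a$, and $e_a\mapsto x_a$ defines an isomorphism $\mathbf f_J\to S$.*

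*Proof.* By Proposition 2, $\overline{\mathfrak m^2}$ contains the square of the augmentation ideal of $\mathcal U(\mathfrak n_L)$. So Lemma 1 gives
$$\dim P_\nu\le\dim(\mathfrak n_L/[\mathfrak n_L,\mathfrak n_L])_\nu .$$
A homogeneous orthogonal basis $(x_a)$ of $P$ can thus be indexed by a subset $J'\subset J$, with $|x_a|=\beta_a$. By Lemma 1 it generates $S$.

For $a\neq c$ in $J'$, put $z_0=x_c$ and $z_{k+1}=x_az_k-v^{kb_{aa}+b_{ac}}z_kx_a$. The elements $x_a,x_c$ are primitive, so the usual induction (see [AAH, §2.3]) gives
$$r^0(z_k)=z_k\otimes1+\sum_{s=0}^k\binom ks_{v^{b_{aa}}}\prod_{j=s}^{k-1}\bigl(1-v^{jb_{aa}+2b_{ac}}\bigr)\,x_a^{k-s}\otimes z_s .$$
Here $\binom ks_q$ is the Gaussian polynomial. Thus $z_N$ is primitive if $b_{aa}>0$ and $N=1-2b_{ac}/b_{aa}$, and $z_1$ is primitive if $b_{ac}=0$. These elements lie in $P\cap\mathfrak m^2=0$. Their vanishing is exactly (1).

Define $\mathbf f_{J'}$ by (1) with indices in $J'$. We obtain surjections $\mathbf f_J\to\mathbf f_{J'}\to S$, the first of which kills the generators outside $J'$. By (3) and Proposition 2, $\operatorname{ch}\mathbf f_J\le\operatorname{ch}S$. So both maps are isomorphisms. The relations (1) have degree at least two, so each $e_a$ is nonzero, and hence $J'=J$. ∎

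*Proof of Theorem A.* Let $x,y$ be stable, of weights $\beta,\gamma$. In a nonzero term on either side of (2), the weight $\nu$ of the paired factors is a prefix of one of $x,y$ and a suffix of the other. Hence $\theta(\nu)=0$. By stability, $\nu=0$ or $\nu=\beta=\gamma$. So (2) becomes
$$[x^+,y^-]=(-1)^{\operatorname{ht}\beta-1}\langle x,y\rangle(K_\beta-K_{-\beta}).$$
Together with Proposition 3, this shows that $\Phi_\theta$ is well defined.

By the defining relations, the multiplication map $\mathbf f_J\otimes\mathbf U^0\otimes\mathbf f_J\to U_v(\mathfrak g_L)$ is surjective. By Proposition 3 and the triangular decomposition, its composite with $\Phi_\theta$ is injective, with image $S^+\mathbf U^0S^-$. Hence $\Phi_\theta$ is injective with this image. The last assertion is Proposition 2(a). ∎

For $C\subset J$, the map $\mathbf f_C\to\mathbf f_J$ is injective, since killing the other generators is a left inverse. So any linearly independent set of real simple roots of $\mathfrak g_L$ gives an embedding of the corresponding Drinfeld–Jimbo quantum group in $\mathbf U$.

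## 4. Proof of Theorem B, and examples

*Proof of Theorem B.* We first show that $\mathcal P=B_\ge^+\mathbf U^0B_\le^-$ is a subalgebra. It suffices to prove that $y^-x^+\in\mathcal P$ for homogeneous $x\in B_\ge$ and $y\in B_\le$. We use induction on $\operatorname{ht}|x|$.

On the left of (2), the paired weight is a suffix of $x$ and a prefix of $y$, so it lies in $L$. By Lemma 1(b), the left side lies in $\mathcal P$. By the same lemma, the right side is $y^-x^+$ plus terms $y'^-K_\mu x''^+$ with $y'\in B_\le$ and $x''\in B_\ge$ of smaller height. These terms lie in $\mathcal P$ by induction.

We have $\mathcal P=\mathbf U^\theta\oplus\mathcal P_>$, where $\mathcal P_>$ is the ideal spanned by the weight spaces with $\theta>0$. Put $\mathcal N=N_<^+N_>^-$. It is the sum of $\mathbb K1$ and of weight spaces with $\theta<0$.

Multiplication $N_<^+\otimes N_>^-\otimes\mathcal P\to\mathbf U$ is bijective. Indeed, its associated graded map sends $n^+\otimes m^-\otimes x^+K_\mu y^-$ to a power of $v$ times $(nx)^+K_\mu(my)^-$. This map is bijective by Proposition 2(b). Therefore
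$$\mathbf U=\mathcal N\mathbf U^\theta\oplus\mathcal N\mathcal P_> .$$

The first summand has only weights with $\theta\le0$, and it meets $\mathbf U_L$ in $\mathbf U^\theta$. The second summand thus contains every $\mathbf U_\nu$ with $\theta(\nu)>0$. It equals the left ideal $\mathbf U\mathcal P_>$, so it meets $\mathbf U_L$ exactly in $\mathcal J_+$. This proves $\mathbf U_L=\mathbf U^\theta\oplus\mathcal J_+$.

Finally, the involution $E_i\leftrightarrow F_i$, $K_\mu\mapsto K_{-\mu}$ preserves $\mathbf U^\theta$ and exchanges $\mathcal J_+$ and $\mathcal J_-$. ∎

The proofs of Theorems A and B do not use the linear independence of the $K_\mu$. They apply unchanged to the quantum group of any root datum, with its own Cartan part and with $K_\mu$ read as Lusztig's $\tilde K_\mu$.

**Edge contraction.** Suppose $(\alpha_i,\alpha_i)=(\alpha_j,\alpha_j)=-2(\alpha_i,\alpha_j)$, and let $\varepsilon=\pm1$. Put $\theta(\alpha_i)=\varepsilon$, $\theta(\alpha_j)=-\varepsilon$, and $\theta(\alpha_k)=0$ for $k\neq i,j$.

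The only proper nonzero prefix of $t_it_j-v_i^\varepsilon t_jt_i$ is $\alpha_i$ if $\varepsilon=-1$, and $\alpha_j$ if $\varepsilon=1$. So this element and the $t_k$ are stable. Restricting $\Phi_\theta$ to these generators gives the embeddings of [Li1, Li2]. Their image $D'$ is generated by $\mathbf U^0$, the $E_k$ and $F_k$, and
$$E_iE_j-v_i^\varepsilon E_jE_i,\qquad F_jF_i-v_i^{-\varepsilon}F_iF_j .$$

**Corollary 4.** *Let $D$ be generated by $\mathbf U^0$, the $E_k,F_k$ $(k\ne i,j)$, and $E_iE_j$, $E_jE_i$, $F_iF_j$, $F_jF_i$. Let $\mathcal I$ be the two-sided ideal of $D$ generated by $E_jE_i$ and $F_iF_j$. Then $D=D'\oplus\mathcal I$.*

*Proof.* The subalgebra $D'+\mathcal I$ contains the generators of $D$. Also $D'\subset\mathbf U^\theta$ and $\mathcal I\subset\mathcal J_\varepsilon$, so the sum is direct by Theorem B. ∎

This extends [Li2, Proposition 3.4.1] from one half to the whole quantum group. It gives the split subquotient property conjectured in the introduction of [Li2].

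**Hyperbolic subalgebras of $E_{10}$.** Let $X$ be a connected subdiagram of $E_8$, with highest root $\vartheta$. Let $\delta$ be the null root of $E_9$, and $\alpha_{-1}$ the remaining simple root of $E_{10}$. The simple roots of $X$, together with $\delta-\vartheta$ and $\alpha_{-1}$, are positive roots. They form a basis of a saturated sublattice $L$, and their Gram matrix is the hyperbolic Cartan matrix $X^{++}$.

In symmetric hyperbolic type, the roots are the nonzero lattice vectors of norm at most $2$ [K, Proposition 5.10]. So every positive root of $E_{10}$ in $L$ is a nonnegative integral combination of this basis. The basis vectors are therefore simple roots of $\mathfrak g_L$, and Theorem A gives
$$U_v(X^{++})\hookrightarrow U_v(E_{10}).$$
For $X=A_1,\dots,A_7$, the diagram $X^{++}$ has a multiple edge or a cycle. It cannot be obtained from the tree $E_{10}$ by contracting edges and passing to subdiagrams.

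## 5. Proof of Theorem C

Let $T_i=T''_{i,1}$ be Lusztig's automorphisms, and define $T_w$ by reduced words. They act on weights and on the $K_\mu$ through $W$. We use three facts.

- **(T1)** $T_i(x^+)\in\mathbf U^+$ if $\alpha_i$ is not a prefix of $x$. Likewise $T_i^{-1}(x^+)\in\mathbf U^+$ if $\alpha_i$ is not a suffix of $x$ [Lu, 38.1.6].
- **(T2)** If $x$ is homogeneous and $T_i^{\pm1}(x^+)=\tilde x^+$, then $T_i^{\pm1}(x^-)\in\mathbb K^\times\tilde x^-$. Also $\sigma T_i\sigma=T_i^{-1}$, where $\sigma$ is the anti-involution fixing $E_j,F_j$ and inverting $K_\mu$ [Lu, 37.2.4].
- **(T3)** $(T_i^{-1}\otimes T_i^{-1})\Delta(T_iu)$ is conjugate to $\Delta(u)$ by a series $\sum_{n\geq 0} c_nF_i^n\otimes E_i^n$ with $c_0=1$ [Lu, §37.3].

For $x\in\mathbf f_\beta$, let $\operatorname{Pre}_\nu(x)\subset\mathbf f_\nu$ consist of all contractions of the $(\nu,\beta-\nu)$-component of $r(x)$ with a linear form on the second factor. Define $\operatorname{Suf}_\nu(x)\subset\mathbf f_\nu$ symmetrically.

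**Lemma 5.** *Let $x\in\mathbf f_\beta$ and $y\in\mathbf f_\gamma$ satisfy $[x^+,y^-]\in\mathbf U^0$. Unless $\nu=0$ or $\nu=\beta=\gamma$, we have*
$$\operatorname{Suf}_\nu(x)\perp\operatorname{Pre}_\nu(y),\qquad\operatorname{Pre}_\nu(x)\perp\operatorname{Suf}_\nu(y).$$
*In particular, $\alpha_i$ cannot be a prefix of one of $x,y$ and a suffix of the other, unless $\beta=\gamma=\alpha_i$.*

*Proof.* The two assertions are equivalent to the vanishing of the tensors
$$\sum_{|x''|=\nu}\langle x'',y'\rangle\,x'\otimes y'',\qquad\sum_{|x'|=\nu}\langle x',y''\rangle\,x''\otimes y'.$$
Suppose one of them is nonzero for some $\nu$ that is not excluded, and take $\operatorname{ht}\nu$ minimal. The excluded weights contribute an element of $\mathbf U^0$ to the difference of the two sides of (2).

Take the symbol of that difference in filtration degree $\operatorname{ht}(\beta+\gamma-2\nu)>0$. Up to nonzero scalars, the two tensors are its coefficients of $K_\nu$ and $K_{-\nu}$. The $K_\mu$ are linearly independent, so both tensors vanish. This is a contradiction. The last assertion follows because $\dim\mathbf f_{\alpha_i}=1$. ∎

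From now on $\Phi$ is triangular, with data $\gamma_a,x_a,y_a$.

**Lemma 6.**

(a) *Each $\gamma_a$ is a real root, and $y_a\in\mathbb Kx_a$.*

(b) *Suppose $\alpha_i\notin\{\gamma_a\}$. Then $\alpha_i$ is a prefix of no $x_a$, or it is a suffix of no $x_a$. In the first case $T_i\Phi$ is triangular, and in the second $T_i^{-1}\Phi$ is triangular.*

(c) *If $\alpha_i=\gamma_c$, then $\alpha_i$ is not a suffix of $x_a$ for $a\ne c$.*

*Proof.* Let $x,y\in\mathbf f_\gamma$ be nonzero, with $(\gamma,\gamma)>0$ and $[x^+,y^-]\in\mathbf U^0$. We show by induction on height that $\gamma$ is a real root and $y\in\mathbb Kx$. This is clear if $\gamma$ is simple. Otherwise choose $i$ with $(\gamma,\alpha_i)>0$.

Every nonzero $z\in\mathbf f_\gamma$ has $\alpha_i$ as a prefix or as a suffix. If it did not, computing with $r$ would give
$$\langle t_iz-zt_i,\ t_iz-zt_i\rangle=2\langle t_i,t_i\rangle\langle z,z\rangle\bigl(1-v^{(\gamma,\alpha_i)}\bigr)<0 .$$
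Together with Lemma 5, this shows that $\alpha_i$ is a prefix of neither $x$ nor $y$, or a suffix of neither. By (T1) and (T2), one of $T_i^{\pm1}$ gives a pair of the same kind, of smaller weight $s_i\gamma$. This proves (a).

By (a), $[x_a^+,x_c^-]\in\mathbf U^0$ for all $a,c$. Parts (b) and (c) now follow from Lemma 5, (T1) and (T2). ∎

**Lemma 7.** *Let $x$ be homogeneous with $T_w(x^+)=\tilde x^+$. Then $w\mu\in Q_+$ for every prefix $\mu$ of $x$, and $w^{-1}\nu\in Q_+$ for every suffix $\nu$ of $\tilde x$.*

*Proof.* For homogeneous $u\in\mathbf U$, let $\Lambda(u)$ be the set of weights occurring in the first tensor factor of $\Delta(u)$. By (T3),
$$s_i\Lambda(u)\subset\Lambda(T_iu)+\mathbb N\alpha_i.$$
If $w=w's_i$ with $\ell(w)>\ell(w')$, then $w'\alpha_i\in Q_+$. So induction on length gives $w\Lambda(u)\subset\Lambda(T_wu)+Q_+$. The set $\Lambda(x^+)$ consists of the prefixes of $x$, and $\Lambda(\tilde x^+)\subset Q_+$. This proves the first assertion.

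The map $\sigma$ exchanges prefixes and suffixes, and $T_{w^{-1}}(\sigma\tilde x^+)=\sigma x^+$ by (T2). So the second assertion follows from the first. ∎

Put $\mathcal W=\{w\in W: T_w\Phi\text{ is triangular}\}$.

**Proposition 8.** *If $\mathcal W$ is finite, then $\Phi$ is stable. In particular this holds when $\mathfrak g$ is of finite type.*

*Proof.* Choose $w\in\mathcal W$ of maximal length, and write $T_w(x_a^+)=\tilde x_a^+$. Fix $a$. Since the form is nondegenerate, some simple root $\alpha_i$ is a suffix of $\tilde x_a$. By Lemma 7, $w^{-1}\alpha_i>0$, so $\ell(s_iw)>\ell(w)$.

If $\alpha_i\notin\{w\gamma_c\}$, then Lemma 6(b) shows that $T_{s_iw}\Phi$ is triangular. This contradicts maximality. Thus $\alpha_i=w\gamma_c$ for some $c$, and $c=a$ by Lemma 6(c). So all the $w\gamma_a$ are simple roots.

Let $-\theta(\mu)$ be the sum of the coefficients in $w\mu$ of the simple roots outside $\{w\gamma_c\}$. By Lemma 7, each $x_a$ is $\theta$-semistable. The coefficients of a root all have the same sign, so every positive root in $\ker\theta$ lies in $\sum\mathbb N\gamma_c$.

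Let $\mu$ be a prefix of $x_a$ with $\theta(\mu)=0$. By Lemma 1, $\mu$ and $\gamma_a-\mu$ are weights of $S$. By Proposition 2, both lie in $\sum\mathbb N\gamma_c$. The $\gamma_c$ are linearly independent, so $\mu\in\{0,\gamma_a\}$. Hence $x_a$ is stable. ∎

When $\mathbf U'$ is affine with null root $\sum n_a\alpha'_a$, put $\xi=\sum n_a\gamma_a$. Here all $n_a>0$, and $(\xi,\gamma_a)=0$ for all $a$.

**Proposition 9.** *If $\mathbf U'$ and $\mathbf U$ are both affine, then $\Phi$ is stable.*

*Proof.* We use induction on $|I|$. By Proposition 8 we may assume that $\mathcal W$ is infinite. Since $\xi$ is isotropic, it is a positive multiple of the null root $\delta$ of $\mathfrak g$.

*Step 1: the $x_a$ are semistable for a common $\theta\neq0$.* The functionals $-\operatorname{ht}\circ\,w$, for $w\in\mathcal W$, are distinct lattice points, so they are unbounded. Take a sequence of them whose norms tend to infinity. Divide each by its norm, and let $\theta\ne0$ be a limit point.

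Since $W$ fixes $\delta$, we have $\theta(\delta)=0$. By Lemma 7, $\theta\le0$ on all prefixes of all the $x_a$, including the $\gamma_a$. As $\theta(\xi)=0$, every $\theta(\gamma_a)$ is zero. So all $x_a$ lie in $S$, which we identify with $\mathbf f_J$.

*Step 2: each $x_a$ involves only one component of $J$.* Join $c,d\in J$ when $b_{cd}\ne0$. Suppose $J=J_1\sqcup J_2$ with no edges between the parts. The corresponding subalgebras $S_1,S_2$ commute, and $S=S_1S_2$. Distinct $\mathbb NJ$-degrees in $S$ are orthogonal, because the generators are primitive and orthogonal.

Let $x=x_a$ and $\gamma=\gamma_a$. Since $(\gamma,\gamma)>0$, the weight $\gamma$ cannot occur in both $S_1$ and $S_2$. Say $(S_2)_\gamma=0$. We claim that $x\in S_1$.

If not, write $x=\sum u_jz_j$, where the $u_j\in S_1$ are nonzero and homogeneous, and the $z_j$ are distinct members of a homogeneous orthogonal basis of $S_2$. Let $z_1$ have maximal height, and put $\nu=|u_1|$. Then $\nu\neq0,\gamma$. By orthogonality and maximality, contracting either factor of $r^0(x)$ with $\langle z_1,\cdot\rangle$ gives $\langle z_1,z_1\rangle u_1$. So
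$$u_1\in\operatorname{Pre}_\nu(x)\cap\operatorname{Suf}_\nu(x).$$
Lemmas 5 and 6(a) give $\langle u_1,u_1\rangle=0$, a contradiction.

Thus each $x_a$ lies in the subalgebra of a single component. The diagram of $\mathbf U'$ is connected, so this component is the same for all $a$.

*Step 3: induction.* Choose a finite connected $C\subset J$ with all $x_a\in\mathbf f_C$. Imaginary roots of $\mathfrak g$ are multiples of $\delta$ and give isolated vertices, so all $\beta_c$ with $c\in C$ are real. Their Gram matrix is positive semidefinite, and their span contains the isotropic vector $\xi$. Hence $C$ is of affine type.

The kernel of this Gram matrix is spanned by a positive vector, so the positive roots $\beta_c$ $(c\in C)$ are linearly independent. They lie in $\ker\theta$, so $|C|<|I|$.

By Theorem A, the quantum affine algebra of $C$ embeds in $\mathbf U$. By Lemma 6(a), $\Phi$ factors through a triangular homomorphism to this subalgebra. The coproduct of $\mathbf f_C$ is the restriction of $r^0$. By induction, there is a functional $\theta'$ on $\bigoplus_{c\in C}\mathbb Z\beta_c$ for which all $x_a$ are stable with respect to $r^0$.

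Extend $\theta'$ to $Q$. On each proper nonzero prefix of an $x_a$, either $\theta<0$, or $\theta=0$ and $\theta'<0$. There are finitely many such prefixes. So all $x_a$ are $(\theta+\eta\theta')$-stable for small $\eta>0$. ∎

*Proof of Theorem C(1).* Call the replacement of $(\gamma_a)$ by $(s_i\gamma_a)$ a *move* if $\alpha_i\notin\{\gamma_a\}$. By Lemma 6(b), each move is realized by composing $\Phi$ with $T_i$ or $T_i^{-1}$.

It suffices to reach, by moves, weights supported on a subdiagram $I_0$ that is of finite type if $\mathbf U'$ is, and affine if $\mathbf U'$ is. The homomorphism then factors through the quantum group of $I_0$. We apply Proposition 8 or 9 there and extend $\theta$ arbitrarily to $Q$.

Suppose $\mathbf U'$ is of finite type. The reflections in the $\gamma_a$ generate a finite subgroup $W'\subset W$. By Tits' theorem [BB, Theorem 4.5.3], some $wW'w^{-1}$ lies in a finite standard parabolic subgroup $W_{I_0}$. Then all $w\gamma_a$ are supported on $I_0$. Take $w$ of minimal length in $wW'$, so that all $w\gamma_a$ are positive. A positive root that becomes negative along a reduced word stays negative. So a reduced word for $w$ gives the required sequence of moves.

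Suppose $\mathbf U'$ is affine. If $(\xi,\alpha_i)>0$, then $\alpha_i\notin\{\gamma_a\}$, and the move $s_i$ lowers the height of $\xi\in Q_+$. After finitely many moves, $(\xi,\alpha_i)\le0$ for all $i$. Since $(\xi,\xi)=0$, equality holds on the support $I_0$ of $\xi$. This support is connected, because each $\gamma_a$ has connected support and the diagram of $\mathbf U'$ is connected. By [K, Theorem 4.3], $I_0$ is affine. ∎

*Proof of Theorem C(2).* If every $\gamma_a$ is simple in $\mathfrak g_L$, apply Theorem A with $\ker\theta=L$.

Conversely, the condition holds for a stable homomorphism. Indeed, its weights are simple in $\mathfrak g_{\ker\theta}$, and hence in the smaller algebra $\mathfrak g_L$. Moves are reversible. So by the proof of (1), it remains to show that a move $s_i$ preserves the condition.

Assume the condition holds. We claim that $\alpha_i\notin L$. Otherwise $\alpha_i=\sum m_a\gamma_a$ is a further simple root of $\mathfrak g_L$, so $(\alpha_i,\gamma_a)\le0$ for all $a$. By [K, Theorem 4.3], this forces all $m_a\le0$ in finite type, and all $(\alpha_i,\gamma_a)=0$ in affine type. Both are impossible.

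So a lift of $s_i$ to $\operatorname{Aut}\mathfrak g$ maps $\mathfrak n_L$ onto $\mathfrak n_{s_iL}$. It therefore carries simple roots to simple roots. ∎

## 6. Proof of Corollary D

Read the indices of $\widehat{\mathfrak{sl}}_m$ modulo $m$. By Proposition 9, a triangular homomorphism is stable for some $\theta$, and $\theta(\delta)=0$ because $\theta(\xi)=0$. Write $\theta(\alpha_p)=h_p-h_{p+1}$, where the sequence $h$ has period $m$.

The positive real roots are the arcs $[p,q)=\alpha_p+\dots+\alpha_{q-1}$ with $p<q$ and $p\not\equiv q$. Such an arc lies in $\ker\theta$ if and only if $h_p=h_q$. If also $h_s=h_p$ for some $p<s<q$, then its root space is the bracket of the root spaces of $[p,s)$ and $[s,q)$. In that case the arc is not a simple root of $\mathfrak g_{\ker\theta}$.

Thus each $\gamma_a$ joins consecutive points of a level set of $h$. Arcs from different level sets are orthogonal, so only one level set occurs. All of its arcs occur, since $\xi$ has full support. So the weights are the arcs cut out by an $n$-element subset of $\mathbb Z/m$.

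For one such arc $[p,q)$, put $\varepsilon_s=\operatorname{sgn}(h_p-h_s)$ for $p<s<q$, and define
$$z_p=t_p,\qquad z_s=z_{s-1}t_s-v^{\varepsilon_s}t_sz_{s-1}.$$
Pair $z_s$ with a word containing each of $t_p,\dots,t_s$ once. The result is the pairing of $z_{s-1}$ with the word obtained by deleting $t_s$, multiplied by $\langle t_s,t_s\rangle$ and by
$$\begin{cases}1-v^{\varepsilon_s-1}&\text{if $t_{s-1}$ precedes $t_s$},\\ v^{-1}-v^{\varepsilon_s}&\text{otherwise.}\end{cases}$$
So $z_{q-1}$ pairs nontrivially with exactly those words in which, for each $s$, the letter $t_{s-1}$ precedes $t_s$ if and only if $h_s>h_p$. Such words exist.

A prefix of $z_{q-1}$ is the weight of an initial segment of such a word. Decompose the set of letters in the segment into maximal subarcs $[s,u)$. For each subarc, either $s=p$ or $h_s<h_p$, and either $u=q$ or $h_u>h_p$. Hence $\theta([s,u))=h_s-h_u$ is negative unless $[s,u)=[p,q)$. So $z_{q-1}$ is stable. Since real roots have multiplicity one, Theorem A shows that $x_a$ is a multiple of $z_{q-1}$.

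Conversely, take any $n$-element subset of $\mathbb Z/m$ and any signs $\varepsilon_s$ on its complement. Put $h=0$ on the subset and $h_s=-\varepsilon_s$ elsewhere. Theorem A gives the corresponding homomorphism. The computation above shows that different signs give non-proportional generators. This yields the count $\binom mn2^{m-n}$. Finally, the elements $z_{q-1}$ are obtained by applying Li's substitution repeatedly, so these homomorphisms are the composites of his embeddings. ∎
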